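\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{\widehat{H}}

\title[Ergodicity and weak mixing for nonsingular infinitely divisible actions]{Ergodicity and weak mixing for nonsingular infinitely divisible actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37A50, 60E07, 60G55, 60G30}
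\keywords{Nonsingular action, Poisson suspension, Gaussian action, ergodicity, weak mixing}

\begin{document}

\begin{abstract}
We prove that for an arbitrary acting group, a nonsingular Poisson suspension that is ergodic at some intensity is weakly mixing at all smaller intensities. Hence ergodicity implies weak mixing with at most one exceptional intensity, under no assumption on the group or on the base. There is no exception when the group is abelian or the intensity is comparable to an invariant measure. In these cases, and for nonsingular Gaussian actions of bounded distortion, we characterize ergodicity by a null condition. Examples show that the exceptional intensity does occur, and that the Gaussian analogue of the main theorem is false. The main ingredient is an analytic continuation of Poisson averages to negative intensities.
\end{abstract}

\maketitle

\section{Introduction}

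An action of a group \(G\) on a probability space is \emph{nonsingular} if it preserves the null sets. It is \emph{weakly mixing} if its product with each ergodic probability preserving action of \(G\) is ergodic. The definitions used below are collected in Section~\ref{sct:preli}.

\smallskip

Infinitely divisible processes are assembled from two kinds of noise, Gaussian and Poissonian. Avraham-Re'em and Roy \cite{AR26} showed that for infinitely divisible \emph{stationary} processes that are separable in probability, ergodicity implies weak mixing whatever the indexing group. Both kinds of noise, however, are quasi-invariant under many transformations that do not preserve their laws. An affine isometric action on a Hilbert space induces a \emph{nonsingular Gaussian action}. An action on a \(\sigma\)-finite measure space \((L,\ell)\) whose Radon--Nikodym derivatives satisfy \(\sqrt{g'}-1\in L^{2}(\ell)\) induces, for each \(t>0\), a \emph{nonsingular Poisson suspension} \(X_{t}\) of intensity \(t\ell\). We ask whether ergodicity implies weak mixing without stationarity.

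\smallskip

The stationary argument does not carry over. There, ergodicity of a Poisson suspension is a simple condition on the base, which does not involve \(t\) and passes to the Cartesian square. In the nonsingular setting ergodicity depends on \(t\), and the square of a weakly mixing suspension need not be ergodic. Nevertheless, the implication survives for all groups and all bases, except possibly at one intensity.

\begin{thm*}
Let \(G\) be any group, and let \(X_{t}\), \(t>0\), be the nonsingular Poisson suspensions over an action of \(G\). If \(X_{t}\) is ergodic, then \(X_{s}\) is weakly mixing for every \(0<s<t\). Consequently, there is \(t_{c}\in[0,+\infty]\) such that \(X_{t}\) is weakly mixing for \(t<t_{c}\) and is not ergodic for \(t>t_{c}\).
\end{thm*}

Our second result includes the critical intensity and allows a Gaussian part. By an \emph{infinitely divisible action} we mean the product of a nonsingular Gaussian action and a nonsingular Poisson suspension, either of which may be trivial. Such an action is \emph{null} if, roughly, there is no equivariant way to single out finitely many Gaussian directions or finitely many Poisson particles (Definition~\ref{dfn:null}).

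\begin{thm}\label{thm:null}
Let \(X\) be an infinitely divisible action of a group \(G\). Assume that its Gaussian part has bounded distortion. Assume also that either \(G\) is abelian or the Poisson part has bounded density. Then the following are equivalent:
\begin{enumerate}
\item \(X\) is ergodic.
\item \(X\) is weakly mixing.
\item \(X\) is null.
\end{enumerate}
\end{thm}

The two boundedness conditions, defined in Section~\ref{sct:preli}, hold trivially in the stationary case. The theorem shows in particular that \emph{every ergodic nonsingular Poisson suspension of a single transformation is weakly mixing}. The same conclusion holds for Gaussian actions of nilpotent groups whose linear part has no nonzero invariant vector (Corollary~\ref{cor:nil}).

\smallskip

The remaining restrictions cannot be removed, and the two kinds of noise turn out to behave differently.

\begin{thm}\label{thm:sharp}
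\leavevmode
\begin{enumerate}
\item There is a nonsingular Poisson suspension of a countable locally finite group that is ergodic and not weakly mixing.
\item There is an affine isometric action whose linear part has no nonzero finite dimensional subrepresentation, such that for every positive scaling of its cocycle the Gaussian action is ergodic and not weakly mixing.
\end{enumerate}
\end{thm}

\subsubsection*{Previous results}

For probability preserving Poisson suspensions, ergodicity and weak mixing are both equivalent to the absence of invariant sets of finite positive measure in the base. This is due to Marchat for \(G=\mathbb{Z}\) (see \cite{Roy07}) and to Avraham-Re'em and Roy \cite{AR24} for Polish groups, and it underlies the theorem of \cite{AR26}. It is the stationary Poisson case of Theorem~\ref{thm:null}.

\smallskip

The systematic study of nonsingular Poisson suspensions was begun by Danilenko, Kosloff and Roy \cite{DKR1,DKR2}. They proved that a generic one is ergodic, and studied a phase transition for conservativity as the intensity is scaled. Ergodic examples of prescribed Krieger type were constructed in \cite{DK,Dan21}. To our knowledge, neither a general criterion for ergodicity nor a general implication from ergodicity to weak mixing was known, even for \(G=\mathbb{Z}\).

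\smallskip

Nonsingular Gaussian actions were introduced by Arano, Isono and Marrakchi \cite{AIM}, who proved weak mixing strictly below the dissipativity threshold when the linear part is mixing. Danilenko and Lema\'{n}czyk \cite{DL} studied the case \(G=\mathbb{Z}\). For linear parts that are only weakly mixing, Marrakchi and Vaes \cite{MV} gave sufficient conditions, which for nilpotent groups compare the speed of weak mixing with the growth of the cocycle. A related phase transition for nonsingular Bernoulli actions was found by Berendschot \cite{Ber}.

\subsubsection*{About the proof}

A failure of weak mixing at intensity \(s\) is witnessed by a bounded equivariant map \(v\) into a Hilbert space. Averaging \(v\) over random thinnings gives equivariant maps at larger intensities, and ergodicity makes their norms constant. This use of thinning parallels the use of scaling in \cite{AIM,Ber}. The new step consists of two analytic continuations. The first, in the thinning parameter, shows that the norm of the \emph{mean} of \(v\) does not change when the intensity is multiplied by \(\lambda>0\) on a set of finite measure. The second, in \(\lambda\), shows that the mean stays bounded for \emph{negative} \(\lambda\). The Phragm\'{e}n--Lindel\"{o}f principle then forces \(v\) to be constant.

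\smallskip

At the critical intensity there is no room for thinning, and we use a Hopf argument. For nonsingular product measures such arguments were developed by Kosloff \cite{Kos}, Danilenko \cite{Dan19}, and Bj\"{o}rklund, Kosloff and Vaes \cite{BKV}. Our treatment of abelian groups adapts the transpositions of \cite{BKV}. The ratio ergodic theorem fails for general groups \cite{Hoc}, and we replace it by a greedy filling procedure. Procedures of this kind are classical \cite{CO,Tho}. What we exploit is their monotonicity, which is familiar from stable allocations \cite{HHP}.

\subsubsection*{The structure of the paper}

Section~\ref{sct:preli} contains the preliminaries. The main theorem is proved in Section~\ref{sct:main} and Theorem~\ref{thm:null} in Section~\ref{sct:null}. Section~\ref{sct:exm} gives applications and the examples of Theorem~\ref{thm:sharp}. The filling procedure is described in Appendix~\ref{app:fill}.

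\section{Nonsingular actions, ergodicity, weak mixing}\label{sct:preli}

\subsection{Nonsingular actions}

Measure spaces are standard and \(\sigma\)-finite, and Hilbert spaces are real and separable. A {\bf nonsingular action} of a group \(G\) on \((\Omega,m)\) is a homomorphism into the group of nonsingular automorphisms of \((\Omega,m)\), identified when they agree a.e. Its {\bf cocycle} is \(\omega(g,z)\coloneqq\frac{d(m\circ g)}{dm}(z)\), so that
\[\int f(gz)\,\omega(g,z)\,dm(z)=\int f\,dm\quad\text{and}\quad\omega(gk,z)=\omega(g,kz)\,\omega(k,z).\]
The \(\sigma\)-algebra of invariant sets is denoted \(\I\). Products carry the diagonal action. The action is {\bf ergodic} if \(\I\) is trivial, and {\bf weakly mixing} if \(W\times\Omega\) is ergodic for every ergodic probability preserving action \(W\).

\subsection{Poisson suspensions}\label{sct:poisson}

Let \(L^{\ast}\) be the space of counting measures \(\theta\) on \(L\). We call the atoms of \(\theta\), counted with multiplicity, its {\bf particles}. Let \(\mu_{\kappa}\) be the law of the Poisson process with intensity \(\kappa\). For \(\psi>0\), Takahashi's theorem \cite{Tak} states that \(\mu_{\psi\ell}\sim\mu_{\ell}\) if and only if \(\sqrt{\psi}-1\in L^{2}(\ell)\).

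\smallskip

Suppose \(G\) acts nonsingularly on \((L,\ell)\), with cocycle \(g'(y)\), and that
\begin{equation}\label{eq:adm}
\sqrt{g'}-1\in L^{2}(\ell)\quad\text{for every }g\in G.
\end{equation}
Moving all particles by \(g\) then defines a nonsingular action on \(X_{t}\coloneqq(L^{\ast},\mu_{t\ell})\), the {\bf Poisson suspension} of intensity \(t\ell\). By \eqref{eq:adm}, each \(g\) maps sets of finite measure to sets of finite measure. The suspension has {\bf bounded density} if \(\ell=\varphi m\) for an invariant measure \(m\) and a function \(\varphi\) with \(\log\varphi\) bounded.

\smallskip

We use two standard facts \cite[Ch.~4 and~18]{LP}. The first is the Mecke formula: for \(\Psi\geq0\),
\begin{equation}\label{eq:mecke}
\int\sum\nolimits_{y\in\theta}\Psi(\theta-\delta_{y},y)\,d\mu_{\ell}(\theta)=\iint\Psi(\theta,y)\,d\ell(y)\,d\mu_{\ell}(\theta).
\end{equation}
The second is that a bounded \(F\) with \(F(\theta+\delta_{y})=F(\theta)\) for \(\mu_{\ell}\otimes\ell\)-a.e.\ \((\theta,y)\) is a.e.\ constant.

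By \eqref{eq:mecke}, the equivariant injection \((\theta,y)\mapsto(\theta+\delta_{y},y)\) carries \(\mu_{\ell}\otimes\ell\) to the measure \(\theta(dy)\,\mu_{\ell}(d\theta)\). The cocycle of the latter measure is \(\omega(g,\theta)\). Therefore
\begin{equation}\label{eq:add}
\omega(g,\theta+\delta_{y})=\omega(g,\theta)\,g'(y)\quad\text{for a.e. }(\theta,y).
\end{equation}

\subsection{Gaussian actions}

Let \(\pi\) be an orthogonal representation of \(G\) on \(H\), and let \(c:G\to H\) satisfy \(c(gk)=c(g)+\pi(g)c(k)\). Let \((\Hh,\gamma)\) be the Gaussian space of \(H\), with canonical Gaussian variables \(\langle\xi,v\rangle\), \(v\in H\). The {\bf Gaussian action} \(g\xi=\pi(g)\xi+c(g)\) is nonsingular, and so is each translation \(\xi\mapsto\xi+\eta\), \(\eta\in H\); see \cite{AIM,MV}. By the Cameron--Martin formula, for each \(\eta\) and \(g\) we have a.e.
\begin{equation}\label{eq:shift}
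g(\xi+\eta)=g\xi+\pi(g)\eta\quad\text{and}\quad\omega(g,\xi+\eta)=\omega(g,\xi)\,e^{\langle\eta,c(g^{-1})\rangle}.
\end{equation}
The action has {\bf bounded distortion} if the subspace
\[H_{0}\coloneqq\big\{\eta\in H:\sup\nolimits_{g\in G}|\langle\eta,c(g)\rangle|<+\infty\big\}\]
is dense in \(H\). A bounded function on \(\Hh\) that is invariant under the translations by a dense subspace is a.e.\ constant.

\subsection{The null condition}

\begin{defn}\label{dfn:null}
Let \((X,\mu)\) be a probability space with a nonsingular action of \(G\).
\begin{itemize}
\item \(X\) is {\bf \(L\)-null} if \((X\times L,\mu\otimes\ell)\) has no invariant set of finite positive measure.
\item A {\bf field} is a measurable map \(x\mapsto Q_{x}\) into the positive trace class operators on \(H\) with \(Q_{gx}=\pi(g)Q_{x}\pi(g)^{-1}\). We say that \(X\) is {\bf \(H\)-null} if every field vanishes a.e.
\end{itemize}
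An infinitely divisible action \(X=(\Hh\times L^{\ast},\gamma\otimes\mu_{\ell})\) is {\bf null} if it is \(H\)-null and \(L\)-null.
\end{defn}

\begin{lem}\label{lem:pmp}
Let \((W,\nu)\) be a probability preserving action. If \(X\) is \(L\)-null, or \(H\)-null, then so is \(W\times X\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:pmp}]
Let \(Z\subseteq W\times X\times L\) be invariant, of finite positive measure. The function \((x,y)\mapsto\nu\{w:(w,x,y)\in Z\}\) is invariant, integrable and nonzero. So one of its superlevel sets is invariant and of finite positive measure. Next, let \(Q\) be a nonzero field on \(W\times X\). Normalize it to have trace one wherever it is nonzero. Then \(\int Q_{(w,x)}\,d\nu(w)\) is a nonzero field on \(X\).
\end{proof}

The same averaging shows that in the stationary case, nullity says exactly that \(\pi\) has no nonzero finite dimensional subrepresentation and that \(L\) has no invariant set of finite positive measure.

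\smallskip

As in \cite{AR26}, one may pass to countable groups.

\begin{lem}\label{lem:count}
It suffices to prove the main theorem and Theorem~\ref{thm:null} for countable groups.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The nonsingular automorphisms of a standard space form a Polish group in the weak topology, and the orthogonal group of \(H\) is Polish in the strong topology. Stabilizers of sets and of fields are closed. Given finitely many actions of \(G\) and the representation \(\pi\), choose a countable subgroup \(\Gamma\) whose image in the product of these Polish groups is dense in the image of \(G\). Then \(\Gamma\) and \(G\) have the same invariant sets and the same fields. For a given \(W\), apply this to \(W\), \(X\), \(W\times X\) and \(X\times L\), or to \(W\), \(X_{t}\) and \(W\times X_{s}\). The remaining hypotheses pass to subgroups.
\end{proof}

In Sections~\ref{sct:main} and~\ref{sct:null} the group is countable. After discarding invariant null sets, the actions and the cocycle identities are then defined everywhere.

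\section{Proof of the main theorem}\label{sct:main}

\subsection{Necessary background}

For \(0<\rho\leq1\), let \(\theta^{\rho}\) be the random configuration obtained by retaining each particle of \(\theta\) independently with probability \(\rho\). If \(\theta\) has law \(\mu_{\kappa/\rho}\), then \(\theta^{\rho}\) has law \(\mu_{\kappa}\). For a bounded Borel map \(v\) from \(L^{\ast}\) into a Hilbert space \(\K\), put
\[P_{\rho}v(\theta)\coloneqq\E\big[v(\theta^{\rho})\big].\]
This definition does not refer to any intensity, and thinning commutes with \(G\). Hence, if \(\K\) carries an orthogonal representation of \(G\) and \(v\) is equivariant a.e.\ on \(X_{s}\), then \(P_{\rho}v\) is equivariant a.e.\ on \(X_{s/\rho}\).

\begin{lem}\label{lem:chaos}
For every \(\sigma\)-finite \(\kappa\) and every bounded \(v\), there are \(a_{n}\geq0\) with
\[\int\|P_{\rho}v\|^{2}\,d\mu_{\kappa/\rho}=\sum\nolimits_{n\geq0}a_{n}\rho^{n}\quad\text{for }0<\rho\leq1,\qquad a_{0}=\Big\|\int v\,d\mu_{\kappa}\Big\|^{2}.\]
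\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:chaos}]
We show that \(a_{n}\) is the squared norm of the \(n\)th chaos component of \(v\) in \(L^{2}(\mu_{\kappa})\). By taking coordinates, we may assume that \(\K=\R\). For bounded \(f\) supported on a set of finite measure, let
\[\mathcal{E}_{f}^{\kappa}(\theta)\coloneqq e^{-\int fd\kappa}\prod\nolimits_{y\in\theta}(1+f(y)).\]
These functions span a dense subspace of \(L^{2}(\mu_{\kappa})\), and the \(n\)th chaos components of \(\mathcal{E}_{f}^{\kappa}\) and \(\mathcal{E}_{\tilde f}^{\kappa}\) have inner product \((\int f\tilde f\,d\kappa)^{n}/n!\); see \cite[Ch.~18]{LP} or \cite[\S4.3]{Roy07}. A direct computation gives \(P_{\rho}\mathcal{E}_{f}^{\kappa}=\mathcal{E}_{\rho f}^{\kappa/\rho}\). So the inner product of \(P_{\rho}\mathcal{E}_{f}^{\kappa}\) and \(P_{\rho}\mathcal{E}_{\tilde f}^{\kappa}\) is \(\exp(\rho\int f\tilde f\,d\kappa)\). This proves the formula on a dense subspace. It extends to all of \(L^{2}(\mu_{\kappa})\) because \(P_{\rho}\) is a contraction into \(L^{2}(\mu_{\kappa/\rho})\).
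\end{proof}

\begin{lem}\label{lem:mono}
If \(X_{t}\) is ergodic, then \(X_{r}\) is ergodic for every \(0<r\leq t\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let \(f\) be bounded and invariant on \(X_{r}\), and let \(\rho=r/t\). Then \(P_{\rho}f\) is invariant on \(X_{t}\), so it equals the constant \(\int f\,d\mu_{r\ell}\). Lemma~\ref{lem:chaos} gives \(a_{n}=0\) for all \(n\geq1\). Taking \(\rho=1\) in that lemma, \(f\) has variance zero.
\end{proof}

\subsection{Negative intensities}

\begin{lem}\label{lem:PL}
Let \((m_{j})_{j\geq0}\) be a bounded sequence in \(\K\), and let
\[M(\lambda)\coloneqq e^{-\lambda}\sum\nolimits_{j\geq0}\frac{\lambda^{j}}{j!}\,m_{j}.\]
If \(\|M(\lambda)\|\) is constant for \(\lambda>0\), then \(M\) is constant.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:PL}]
We may assume that \(\|m_{j}\|\leq1\). The function \(\|M(\lambda)\|^{2}\) is real analytic on \(\R\). It is therefore constant on all of \(\R\), and \(\|M(\lambda)\|\leq1\) for negative \(\lambda\) too.

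Fix a unit vector \(u\in\K\). The function \(f(\lambda)=\langle M(\lambda),u\rangle\) extends to an entire function satisfying
\[|f(z)|\leq e^{|z|-\operatorname{Re}z}\quad\text{on }\mathbb{C},\qquad|f|\leq1\quad\text{on }\R.\]
Fix \(0<\alpha<\pi/2\) and put \(\tau=\tan(\alpha/2)\). On the ray \(\arg z=\alpha\) we have \(|z|-\operatorname{Re}z=\tau\operatorname{Im}z\). Hence \(f(z)e^{i\tau z}\) has modulus at most \(1\) on this ray and on \(\R\). The ray divides the upper half-plane into two sectors, each of opening less than \(\pi\), and the function is of exponential type. By the Phragm\'{e}n--Lindel\"{o}f principle, \(|f(z)|\leq e^{\tau\operatorname{Im}z}\) in both sectors.

Letting \(\alpha\to0\), we get \(|f|\leq1\) on the upper half-plane. Since \(f\) is real on \(\R\), the same holds on the lower half-plane. So \(f\) is constant by Liouville's theorem.
\end{proof}

Call \(\psi:L\to(0,+\infty)\) a {\bf step function} if it takes finitely many values and equals \(1\) outside a set of finite measure. Then \(\mu_{\psi r\ell}\sim\mu_{r\ell}\) for every \(r>0\).

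\begin{prop}\label{prop:mean}
Let \(s>0\) and let \(v:L^{\ast}\to\K\) be bounded. If \(\|\int v\,d\mu_{\psi s\ell}\|\) has the same value for all step functions \(\psi\), then \(v\) is constant \(\mu_{s\ell}\)-a.e.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Fix disjoint sets \(A_{1},\dotsc,A_{k}\) of finite positive measure. Let \(m_{j_{1},\dotsc,j_{k}}\) be the \(\mu_{s\ell}\)-mean of \(v\) conditioned on \(\theta(A_{i})=j_{i}\) for all \(i\). Given \(\lambda_{1},\dotsc,\lambda_{k}>0\), let \(\psi\) equal \(\lambda_{i}/(s\ell(A_{i}))\) on \(A_{i}\) and \(1\) elsewhere. The density of \(\mu_{\psi s\ell}\) with respect to \(\mu_{s\ell}\) depends only on the counts \(\theta(A_{i})\), so
\[\int v\,d\mu_{\psi s\ell}=\sum_{j_{1},\dotsc,j_{k}\geq0}m_{j_{1},\dotsc,j_{k}}\prod_{i=1}^{k}e^{-\lambda_{i}}\frac{\lambda_{i}^{j_{i}}}{j_{i}!}.\]
As a function of one \(\lambda_{i}\), with the others fixed, this has the form considered in Lemma~\ref{lem:PL}. Hence it is constant in each variable. Comparing coefficients, all the \(m_{j_{1},\dotsc,j_{k}}\) are equal. Thus the conditional expectation of \(v\) given any finite family of counts is constant. The counts generate the \(\sigma\)-algebra, so \(v\) is constant.
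\end{proof}

\subsection{Proof of the main theorem}

Assume that \(X_{t}\) is ergodic and let \(0<s<t\). Let \(W\) be an ergodic probability preserving action, and let \(F\) be a bounded invariant function on \(W\times X_{s}\). Then
\[v(\theta)\coloneqq F(\cdot,\theta)\in\K\coloneqq L^{2}(W)\]
is a bounded map that is equivariant a.e.\ on \(X_{s}\).

\smallskip

Let \(s/t\leq\rho\leq1\). The function \(\|P_{\rho}v\|^{2}\) is invariant on \(X_{s/\rho}\), which is ergodic by Lemma~\ref{lem:mono}. So it is a.e.\ equal to a constant \(N(\rho)\). For each step function \(\psi\), the measure \(\mu_{\psi s\ell/\rho}\) is equivalent to \(\mu_{s\ell/\rho}\). Lemma~\ref{lem:chaos}, with \(\kappa=\psi s\ell\), therefore gives
\[\sum\nolimits_{n\geq0}a_{n}(\psi)\rho^{n}=\int\|P_{\rho}v\|^{2}\,d\mu_{\psi s\ell/\rho}=N(\rho)\quad\text{for }s/t\leq\rho\leq1.\]
The left side is a power series converging on the unit disc, and the right side does not depend on \(\psi\). Since \(s/t<1\), the coefficients do not depend on \(\psi\) either. In particular, this is true of
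\[a_{0}(\psi)=\Big\|\int v\,d\mu_{\psi s\ell}\Big\|^{2}.\]
By Proposition~\ref{prop:mean}, \(v\) is a.e.\ constant. Thus \(F\) depends only on \(w\), and it is constant because \(W\) is ergodic. Hence \(X_{s}\) is weakly mixing. The last assertion follows by taking \(t_{c}\) to be the supremum of the ergodic parameters, or \(0\) if there are none.\qed

\section{The null condition}\label{sct:null}

\subsection{A substitute for the ratio ergodic theorem}

For a function \(f\) on a nonsingular \(G\)-space and a point \(z\), define a function on \(G\) by
\[f_{z}(g)\coloneqq f(gz)\,\omega(g,z).\]
The next lemma is proved in Appendix~\ref{app:fill}. One may think of \(R(f,h)\) as what remains of a supply \(f\) after it has been used to fill a demand \(h\) along the orbits.

\begin{lem}\label{lem:fill}
For each nonsingular action of \(G\) on \((\Omega,m)\) there is an operation \(R\), assigning to measurable \(f,h:\Omega\to[0,+\infty)\) a measurable \(R(f,h):\Omega\to[0,+\infty)\), with the following properties.
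\begin{enumerate}
\item Let \(R_{G}\) be the operation for the left translation action on \(G\) with counting measure. Then \(R(f,h)_{z}=R_{G}(f_{z},h_{z})\), and \(R_{G}(\lambda a,\lambda b)=\lambda R_{G}(a,b)\) for \(\lambda>0\).
\item For every invariant set \(Z\),
\[\int_{Z}\big(R(f,h)-R(\tilde f,\tilde h)\big)^{+}dm\leq\int_{Z}(f-\tilde f)^{+}dm+\int_{Z}(\tilde h-h)^{+}dm.\]
In particular, \(R_{G}\) is increasing in its first argument and decreasing in its second.
\item If \(m\) is a probability measure and \(f,h\) are bounded, then \(\E[R(f,h)\mid\I]=\big(\E[f-h\mid\I]\big)^{+}\).
\end{enumerate}
\end{lem}

\begin{cor}\label{cor:compare}
Let \(A,A'\) be measurable sets in a nonsingular probability space. There is a conull set in which every pair of points \(z,z'\) has the following property. If \(C\geq1\) and, for all \(g\in G\),
\[C^{-1}\leq\frac{\omega(g,z')}{\omega(g,z)}\leq C\qquad\text{and}\qquad gz\in A\implies gz'\in A',\]
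then \(\Pb(A\mid\I)(z)\leq C^{2}\,\Pb(A'\mid\I)(z')\).
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
For \(r\geq0\), the set of points on whose orbit \(r\) vanishes agrees a.e.\ with \(\{\E[r\mid\I]=0\}\). By Lemma~\ref{lem:fill}(1) and (3), there is thus a conull set on which, for all rational \(q>0\),
\[R_{G}\big((\one_{A})_{z},q\one_{z}\big)\equiv0\iff\Pb(A\mid\I)(z)\leq q,\]
and similarly for \(A'\). Take rationals \(q'>\Pb(A'\mid\I)(z')\) and \(q>C^{2}q'\). The hypotheses give \((\one_{A})_{z}\leq C(\one_{A'})_{z'}\) and \(q\one_{z}\geq Cq'\one_{z'}\). Hence
\[R_{G}\big((\one_{A})_{z},q\one_{z}\big)\leq C\,R_{G}\big((\one_{A'})_{z'},q'\one_{z'}\big)\equiv0,\]
and so \(\Pb(A\mid\I)(z)\leq q\).
\end{proof}

\subsection{The Poisson part}

Let \(E\) be any nonsingular action on a probability space, and let \((X,\mu)\coloneqq E\times(L^{\ast},\mu_{\ell})\). For \(x=(e,\theta)\), write \(x\pm y\) for \((e,\theta\pm\delta_{y})\). By \eqref{eq:add}, the cocycle of \((X\times L,\mu\otimes\ell)\) at \((x,y)\) is \(\omega(g,x+y)\).

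For an invariant set \(Z\subseteq X\times L\), the fibers \(Z_{x}\) satisfy \(Z_{gx}=gZ_{x}\). The function
\[N_{Z}(x)\coloneqq\#\{y\in\theta:(x-y,y)\in Z\}\]
is invariant, and by \eqref{eq:mecke}, for \(r\geq0\),
\begin{equation}\label{eq:count}
\int_{Z}r(x+y)\,d\mu(x)\,d\ell(y)=\int r\,N_{Z}\,d\mu.
\end{equation}

\begin{prop}\label{prop:P1}
Assume that \(G\) is abelian or that the density is bounded. If \(X\) is ergodic, then it is \(L\)-null.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:P1}]
Suppose that \(Z\subseteq X\times L\) is invariant and of finite positive measure.

\smallskip

\emph{Bounded density.} Write \(\ell=\varphi m\) with \(m\) invariant. The function \(m(Z_{x})\) is invariant, hence a finite positive constant. So \(0<\ell(Z_{x})\leq b\) a.e.\ for some finite \(b\). Let \(N_{n}(x)\) be the number of \(n\)-element sets of particles \(\{y_{1},\dotsc,y_{n}\}\) of \(\theta\) such that every \(y_{i}\) lies in \(Z_{x-y_{1}-\dotsb-y_{n}}\). This function is invariant, hence constant. Iterating \eqref{eq:mecke} gives
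\[0<\int N_{n}\,d\mu=\frac{1}{n!}\int\ell(Z_{x})^{n}\,d\mu(x)\leq\frac{b^{n}}{n!}.\]
For large \(n\) this puts an integer strictly between \(0\) and \(1\), a contradiction.

\smallskip

\emph{Abelian group.} By \eqref{eq:count} and ergodicity, every invariant set of finite measure in \(X\times L\) has integer measure. We may therefore take \(Z\) of minimal positive measure, so that it is an atom of the invariant \(\sigma\)-algebra. For \(k\in G\), the nonsingular automorphism \((x,y)\mapsto(x,ky)\) commutes with the action. It maps \(Z\) to an atom, which is equal to \(Z\) or disjoint from it. Thus, for a.e.\ \(x\) and all \(k\), the sets \(Z_{x}\) and \(Z_{kx}=kZ_{x}\) are equal or disjoint modulo \(\ell\).

By ergodicity \(0<\ell(Z_{x})<+\infty\) a.e. By separability there is a set \(A_{0}\) of finite positive measure for which
\[U\coloneqq\{x:\ell(Z_{x}\triangle A_{0})<\ell(A_{0})/2\}\]
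has positive measure. Fibers over any two points of \(U\) intersect. So \(Z_{gx}\) is the same set for all \(g\) with \(gx\in U\), and such \(g\) exist for a.e.\ \(x\). This set is an invariant function of \(x\), hence equals a fixed set \(A\). Consequently \(Z_{x}\) belongs a.e.\ to the countable family \(\mathcal{A}\coloneqq\{gA:g\in G\}\), whose distinct members are disjoint and of finite measure.

Since \(G\) is abelian, each function \(x\mapsto\theta(gZ_{x})\) is invariant, hence constant. So the family \((\theta(A'))_{A'\in\mathcal{A}}\) is determined by \(Z_{x}\), and its law has an atom. Its entries are independent Poisson variables. A Poisson variable of mean \(\lambda\) takes no value with probability greater than \(e^{-\min(\lambda,1)}\). It follows that \(\sum_{A'\in\mathcal{A}}\ell(A')<+\infty\). But then \(\theta(\bigcup\mathcal{A})\) is a nonconstant invariant function, a contradiction.
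\end{proof}

\begin{prop}\label{prop:P2}
Assume that \(G\) is abelian or that the density is bounded. If \(X\) is \(L\)-null, then every invariant \(F:X\to\{0,1\}\) is independent of the coordinate \(\theta\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:P2}]
Write \(z=(x,y)\) and \(p(z)\coloneqq x+y\). We compare \(p\) with a second equivariant map \(p':X\times L\to X\), with the help of a function \(\beta\) on \(L\).
\begin{itemize}
\item If \(\ell=\varphi m\) has bounded density, let \(p'(z)\coloneqq x\) and \(\beta\coloneqq1/\varphi\), and let \(k\) be the identity of \(G\).
\item If \(G\) is abelian, fix any \(k\in G\), and let \(p'(z)\coloneqq x+ky\) and \(\beta\coloneqq k'\).
\end{itemize}
Both \(p\) and \(p'\) pull null sets back to null sets. In the first case \(g'(y)=\varphi(gy)/\varphi(y)\), and in the second \(g'(ky)k'(y)=k'(gy)g'(y)\). So in both cases \eqref{eq:add} gives
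\begin{equation}\label{eq:beta}
\omega(g,p'z)\,\beta(y)=\omega(g,pz)\,\beta(gy).
\end{equation}
Moreover, there are \(C\geq1\) and a set \(L_{1}\) of finite measure such that \(C^{-1}\leq\beta\leq C\) outside \(L_{1}\) and \(\int_{L_{1}}\beta\,d\ell<+\infty\). In the first case take \(L_{1}=\emptyset\), and in the second use \eqref{eq:adm}.

\smallskip

\emph{Step 1: \(F\circ p=F\circ p'\) a.e.} Let \(F_{0}:X\to\{0,1\}\) depend only on \(e\) and on \(\theta|_{L_{0}}\), where \(\ell(L_{0})<+\infty\). Put \(B\coloneqq\{F=F_{0}\}\), \(u\coloneqq\Pb(B^{c}\mid\I)\) and \(\delta\coloneqq1/(2C^{2})\). Consider the invariant set
\[Z\coloneqq\{z:F(pz)\neq F(p'z),\ u(pz)<\delta,\ u(p'z)<\delta\}.\]
We claim that \(Z\) has measure zero. Define on \(X\times L\)
\[f\coloneqq\one_{B}\circ p,\qquad h\coloneqq\tfrac{1}{2},\qquad\tilde f\coloneqq C\beta\cdot(\one_{B^{c}}\circ p'),\qquad\tilde h\coloneqq\beta/(2C).\]
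The set \(L_{2}\coloneqq L_{0}\cup k^{-1}L_{0}\cup L_{1}\) has finite measure. If \(z\in Z\) and \(y\notin L_{2}\), then \(F_{0}(pz)=F_{0}(p'z)\), so \(pz\) and \(p'z\) cannot both lie in \(B\). Thus \(f\leq\tilde f\) and \(\tilde h\leq h\) at such points. Lemma~\ref{lem:fill}(2) yields
\[\int_{Z}\big(R(f,h)-R(\tilde f,\tilde h)\big)^{+}\leq\ell(L_{2})+\int_{L_{1}}\beta\,d\ell<+\infty.\]

The cocycle of \(X\times L\) is \(\omega(g,pz)\). So by Lemma~\ref{lem:fill}(1) and \eqref{eq:beta},
\[R(f,h)=r\circ p\quad\text{and}\quad R(\tilde f,\tilde h)=C\beta\cdot(\tilde r\circ p'),\]
where \(r\coloneqq R(\one_{B},\tfrac{1}{2})\) and \(\tilde r\coloneqq R(\one_{B^{c}},\delta)\) are computed on \(X\). By Lemma~\ref{lem:fill}(3), on the set \(\{u<\delta\}\) we have \(\tilde r=0\) and \(\E[r\mid\I]=\tfrac{1}{2}-u>0\) a.e. Hence \(\int_{Z}r\circ p<+\infty\), which by \eqref{eq:count} means \(\int rN_{Z}\,d\mu<+\infty\).

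It follows that \(r\) vanishes a.e.\ on the invariant set \(\{N_{Z}=+\infty\}\). This set is contained in \(\{u<\delta\}\), where \(\E[r\mid\I]>0\), so it has measure zero. Thus \(Z\) is a.e.\ the union of the invariant sets \(Z\cap\{N_{Z}\circ p\leq n\}\), and by \eqref{eq:count} the \(n\)th one has measure at most \(n\). Since \(X\) is \(L\)-null, they all have measure zero. This proves the claim.

Now let \(F_{0}\) run through a sequence for which the numbers \(\mu(B^{c})\) are summable. Then \(u\to0\) a.e., and hence \(u\circ p\to0\) and \(u\circ p'\to0\) a.e. Step~1 follows.

\smallskip

\emph{Step 2: \(F(x+y)=F(x)\) a.e.} For bounded density this is Step~1. For abelian \(G\), Step~1 says that \(F(x+ky)=F(x+y)\) for every \(k\in G\). So
\[q(y)\coloneqq\int|F(x+y)-F(x)|\,d\mu(x)\]
is an invariant function on \(L\). Let \(\epsilon>0\), and choose \(F_{0}\) as above with \(\|F-F_{0}\|_{2}<\epsilon/3\). If \(A\subseteq L\setminus L_{0}\) and \(1\leq\ell(A)<+\infty\), then by \eqref{eq:mecke} and Cauchy--Schwarz,
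\[\frac{1}{\ell(A)}\int_{A}q\,d\ell\leq\int|F-F_{0}|\Big(1+\frac{\theta(A)}{\ell(A)}\Big)d\mu\leq(1+\sqrt{2})\|F-F_{0}\|_{2}<\epsilon.\]
Hence the invariant set \(\{q>\epsilon\}\) has finite measure. Since \(X\) is \(L\)-null, \(X\times\{q>\epsilon\}\) has measure zero. Therefore \(q=0\) a.e.

\smallskip

By the second fact recalled in Section~\ref{sct:poisson}, \(F\) does not depend on \(\theta\).
\end{proof}

\subsection{The Gaussian part}

Let \(E\) again be any nonsingular action on a probability space. Now put \((X,\mu)\coloneqq E\times(\Hh,\gamma)\), and write \(x+\eta\) for \((e,\xi+\eta)\). For \(\eta\in H_{0}\), let \(C_{\eta}\coloneqq\exp(\sup_{g}|\langle\eta,c(g)\rangle|)\). By \eqref{eq:shift},
\[C_{\eta}^{-1}\leq\omega(g,x+\eta)/\omega(g,x)\leq C_{\eta}\quad\text{for all }g\text{ and a.e. }x.\]

\begin{prop}\label{prop:G1}
Assume bounded distortion. If \(X\) is ergodic, then it is \(H\)-null.
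\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:G1}]
Suppose \(Q\) is a nonzero field. By ergodicity \(Q_{x}\neq0\) a.e. Its top eigenspace \(V_{x}\) is nonzero and finite dimensional, and \(V_{gx}=\pi(g)V_{x}\). Write \(\Pi_{V}\) for the orthogonal projection onto a subspace \(V\). Choose a finite dimensional \(V\subseteq H\) and \(b>0\) such that
\[A\coloneqq\{x:\|(1-\Pi_{V})\Pi_{V_{x}}\|\leq\tfrac{1}{4},\ \|\Pi_{V}\xi\|\leq b\}\]
has positive measure. Since \(H_{0}\) is dense, there is a unit vector \(\eta\in H_{0}\) for which the set \(U\coloneqq\{x:\operatorname{dist}(\eta,V_{x})\leq\tfrac{1}{4}\}\) has positive measure.

If \(x\in U\) and \(gx\in A\), then \(\|(1-\Pi_{V})\pi(g)\eta\|\leq\frac{1}{2}\), and so \(\|\Pi_{V}\pi(g)\eta\|\geq\frac{1}{2}\). Hence, for every \(n\in\mathbb{N}\),
\[g(x+n\eta)=gx+n\pi(g)\eta\in A_{n}\coloneqq\{\|\Pi_{V}\xi\|\geq n/2-b\}.\]
Corollary~\ref{cor:compare} and ergodicity give \(\mu(A)\leq C_{\eta}^{2n}\mu(A_{n})\). But \(\mu(A_{n})\) is a Gaussian tail, so the right side tends to \(0\). This is a contradiction.
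\end{proof}

\begin{prop}\label{prop:G2}
Assume bounded distortion. If \(X\) is \(H\)-null, then every invariant \(F:X\to\{0,1\}\) is independent of the coordinate \(\xi\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:G2}]
Let \(Y\) be a copy of \((\Hh,\gamma)\) with the probability preserving action \(\zeta\mapsto\pi(g)\zeta\). Let \(\Phi\) be a bounded invariant function on \(X\times Y\). For \(n\geq1\), the \(n\)th Wiener chaos component of \(\Phi(x,\cdot)\) is an equivariant map from \(X\) into \(H^{\otimes n}\). View its values as Hilbert--Schmidt operators \(T_{x}:H^{\otimes(n-1)}\to H\). Then \(T_{x}T_{x}^{\ast}\) is a field, so it vanishes. Thus \(\Phi\) does not depend on \(\zeta\), and for \(B\subseteq X\) and \(D\subseteq Y\),
\begin{equation}\label{eq:rel}
\Pb(B\times D\mid\I)(x,\zeta)=\Pb(B\mid\I)(x)\,\gamma(D).
\end{equation}

Fix \(\eta\in H_{0}\) and \(\epsilon>0\). Choose a function
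\[F_{0}(e,\xi)=\Psi(e,\langle\xi,v_{1}\rangle,\dotsc,\langle\xi,v_{n}\rangle),\]
with \(\Psi\) being \(K\)-Lipschitz in its last \(n\) variables for the maximum norm, such that the set \(B\coloneqq\{|F-F_{0}|<\frac{1}{3}\}\) has measure greater than \(1-\epsilon\). Choose \(b\) so that \(D\coloneqq\{\max_{i}|\langle\zeta,v_{i}\rangle|\leq b\}\) has measure greater than \(1-\epsilon\), and fix \(a>6Kb\). We compare the points
\[z=(x,\zeta)\quad\text{and}\quad z'=(x+\eta,\zeta+a\eta).\]
The map \(z\mapsto z'\) is nonsingular, and the cocycles at \(z\) and \(z'\) agree up to the factor \(C_{\eta}\).

Suppose that \(gz\) and \(gz'\) both lie in \(B\times D\). Their second coordinates show that \(|\langle\pi(g)\eta,v_{i}\rangle|\leq2b/a\) for every \(i\). Then \(|F_{0}(gx)-F_{0}(g(x+\eta))|<\frac{1}{3}\), and hence \(F(x)=F(x+\eta)\).

So if \(F(x)\neq F(x+\eta)\), then \(gz\in B\times D\) implies \(gz'\notin B\times D\). With \(u\coloneqq\Pb(B^{c}\mid\I)\), Corollary~\ref{cor:compare} and \eqref{eq:rel} give, for a.e.\ such \(x\),
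\[1-u(x)-\epsilon\leq C_{\eta}^{2}\big(u(x+\eta)+\epsilon\big).\]
As \(\epsilon\to0\), both \(u(x)\) and \(u(x+\eta)\) tend to \(0\) in measure. Hence \(F(x+\eta)=F(x)\) a.e. Since \(H_{0}\) is dense, \(F\) does not depend on \(\xi\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}

The implication \((2)\implies(1)\) is trivial. For \((1)\implies(3)\), apply Proposition~\ref{prop:P1} with \(E=\Hh\), and Proposition~\ref{prop:G1} with \(E=L^{\ast}\).

For \((3)\implies(2)\), let \(W\) be an ergodic probability preserving action, and let \(F\) be the indicator of an invariant set in \(W\times X\). By Lemma~\ref{lem:pmp}, \(W\times X\) is \(L\)-null and \(H\)-null. By Proposition~\ref{prop:P2} with \(E=W\times\Hh\), and Proposition~\ref{prop:G2} with \(E=W\times L^{\ast}\), the function \(F\) depends on neither \(\theta\) nor \(\xi\). It is therefore an invariant function on \(W\), and so is constant.\qed

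\section{Applications and counterexamples}\label{sct:exm}

\subsection{Applications}

Bounded distortion is often automatic. The computation with the center below goes back to \cite{AIM}.

\begin{cor}\label{cor:nil}
Let \(G\) be nilpotent, and suppose \(\pi\) has no nonzero invariant vector. Then for every cocycle \(c\), the Gaussian action is ergodic if and only if it is weakly mixing, if and only if it is \(H\)-null.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
We verify bounded distortion by induction on the nilpotency class. If \(G\) is trivial then \(H=0\). For central \(k\), the identity \(c(kg)=c(gk)\) reads
\[(1-\pi(k))c(g)=(1-\pi(g))c(k).\]
The right side is bounded in \(g\), so \((1-\pi(k)^{-1})H\subseteq H_{0}\). These subspaces span a dense subspace of the orthogonal complement of \(H_{1}\), the space of vectors fixed by the center. Projecting the identity onto \(H_{1}\) shows that the projection of \(c(k)\) is an invariant vector, hence zero. So the projected affine action on \(H_{1}\) factors through the quotient by the center, and the induction hypothesis applies to it.
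\end{proof}

For mixing data the null condition reduces to recurrence. For countable \(G\), let \(\mathcal{C}\coloneqq\{x:\sum_{g}\omega(g,x)=+\infty\}\). The action is {\bf dissipative} if \(\mathcal{C}\) has measure zero. By the Hopf decomposition, a.e.\ point of any \(U\subseteq\mathcal{C}\) returns to \(U\) under infinitely many \(g\); see \cite[Ch.~1]{Aar} and \cite[Appendix]{AIM}.

\begin{cor}
Let \(G\) be countable, and let \(X\) be an infinitely divisible action with bounded distortion and bounded density \(\ell=\varphi m\). Suppose the matrix coefficients of \(\pi\) and of the representation on \(L^{2}(m)\) vanish at infinity. Then \(X\) is dissipative or weakly mixing.
\end{cor}

\begin{proof}
By \eqref{eq:add} and \eqref{eq:shift}, the set \(\mathcal{C}\) is invariant under adding a particle and under translations by \(H_{0}\). So it has measure \(0\) or \(1\). Suppose it has measure \(1\) and that \(X\) is not null. Then \(x\mapsto Q_{x}\) or \(x\mapsto\one_{Z_{x}}\) is a nonzero equivariant map \(v\) into a representation whose coefficients vanish at infinity, namely the Hilbert--Schmidt operators on \(H\) or \(L^{2}(m)\). Choose \(v_{0}\neq0\) such that \(U=\{\|v-v_{0}\|<\|v_{0}\|/2\}\) has positive measure. For a.e.\ \(x\in U\), recurrence gives \(\langle g\,v(x),v_{0}\rangle\geq\|v_{0}\|^{2}/2\) for infinitely many \(g\), which is impossible. So \(X\) is null, and Theorem~\ref{thm:null} applies.
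\end{proof}

The next example shows that the main theorem cannot be derived from the null condition, or from ergodicity of the Cartesian square.

\begin{exm}
Let \(G\) be the group of compactly supported diffeomorphisms of \(L=(0,+\infty)\), with Lebesgue measure \(\ell\). If \(f\) is bounded and invariant on \(X_{t}\), then \(\int f\,d\mu_{g't\ell}\) does not depend on \(g\). For every step function \(\psi\), the function \(\sqrt{\psi}-1\) is an \(L^{2}\)-limit of functions \(\sqrt{g'}-1\): smooth \(\psi\), and compensate its excess mass over a long remote interval. The corresponding Poisson laws converge in total variation. So \(f\) is constant by Proposition~\ref{prop:mean}. Thus every \(X_{t}\) is ergodic, and by the main theorem every \(X_{t}\) is weakly mixing.

On the other hand, \(\{(\theta,y):\theta((0,y))=0\}\) is an invariant set of finite positive measure, so \(X_{t}\) is not \(L\)-null. Also \(X_{t}\times X_{t}\) is not ergodic, since the event that the first configuration has the leftmost particle is invariant.
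\end{exm}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}

The example rests on the behaviour of exchangeable events for independent, non-identically distributed variables (cf.\ \cite{AP}). Let \(\phi(y)\coloneqq\operatorname{sign}(y)e^{-|y|}\) on \(\R\). For \(a\geq0\), let \(\nu_{a}\) be the Poisson law on \(\R^{\ast}\) with intensity \(e^{a\phi(y)}dy\). Then
\[\frac{d\nu_{a}}{d\nu_{0}}=e^{aS-\Lambda(a)},\quad\text{where}\quad S(\theta)\coloneqq\sum\nolimits_{y\in\theta}\phi(y),\quad\Lambda(a)\coloneqq\int_{\R}(e^{a\phi}-1)\,dy.\]
The variable \(S\) is infinitely divisible with infinite L\'{e}vy measure, so \(S\neq0\) a.s.\ \cite[Thm.~27.4]{Sato}. The reflection \(y\mapsto-y\) changes the sign of \(S\). The function \(\Lambda\) is continuous and tends to \(+\infty\). We can therefore choose \(a_{j}\geq j\) such that
\[n_{j}\coloneqq j^{-2}e^{\Lambda(a_{j})}\]
is an integer for every \(j\geq1\).

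\smallskip

Let \(I\) be the disjoint union of sets \(I_{j}\) with \(n_{j}\) elements. Let \(L\coloneqq I\times\R\), where \(\ell\) has density \(e^{a_{j}\phi}\) on each line indexed by \(I_{j}\). A configuration is a family \((\theta_{i})_{i\in I}\) of independent configurations, with \(\theta_{i}\) of law \(\nu_{a_{j}}\) for \(i\in I_{j}\). Let \(G\) be generated by the transpositions of two lines and the reflections of single lines. This group is countable and locally finite. Condition \eqref{eq:adm} holds because \(\phi\) is bounded and square integrable.

\smallskip

\emph{The suspension is not weakly mixing.} We have
\[\sum\nolimits_{j}n_{j}\,\nu_{a_{j}}(S<0)\leq\sum\nolimits_{j}n_{j}e^{-\Lambda(a_{j})}=\sum\nolimits_{j}j^{-2}<+\infty.\]
So a.s.\ only finitely many \(S(\theta_{i})\) are negative, and \(F\coloneqq\prod_{i}\operatorname{sign}S(\theta_{i})\) is well defined. It satisfies \(F(g\theta)=\chi(g)F(\theta)\), where the character \(\chi\) equals \(-1\) on reflections and \(1\) on transpositions. Let \(G\) act on \(W=\{\pm1\}\) through \(\chi\). This action is ergodic, and \(wF(\theta)\) is a nonconstant invariant function on \(W\times X_{1}\).

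\smallskip

\emph{The suspension is ergodic.} Call a probability measure \(\sigma\) on \(\R^{\ast}\) \emph{admissible} if \(d\sigma/d\nu_{0}\) is bounded and supported in \(\{S>\epsilon\}\) for some \(\epsilon>0\). Pick \(k\in I_{j}\) uniformly at random, and resample \(\theta_{k}\) from an admissible \(\sigma\). This multiplies the law of the configuration by the density
\[D_{j}\coloneqq\frac{1}{n_{j}}\sum\nolimits_{k\in I_{j}}\frac{d\sigma}{d\nu_{a_{j}}}(\theta_{k}).\]
It has mean \(1\), and
\[\operatorname{Var}D_{j}\leq\frac{1}{n_{j}}\int\frac{d\sigma}{d\nu_{a_{j}}}\,d\sigma\leq\Big\|\frac{d\sigma}{d\nu_{0}}\Big\|_{\infty}j^{2}e^{-j\epsilon}\longrightarrow0.\]
So the effect of this resampling tends to zero in total variation as \(j\to\infty\).

Let \(f\) be a bounded invariant function, let \(i\in I\), and let \(\sigma,\sigma'\) be admissible. Let \(u\) be a bounded function of finitely many coordinates other than \(\theta_{i}\). For large \(j\), resample \(\theta_{i}\) from \(\sigma\), and resample \(\theta_{k}\) from \(\sigma'\) for a uniform \(k\in I_{j}\). Transposing \(i\) and \(k\) does not change \(fu\), and it exchanges the roles of \(\sigma\) and \(\sigma'\). Letting \(j\to\infty\), we find that the expectation of \(fu\) is the same whether \(\theta_{i}\) alone is resampled from \(\sigma\) or from \(\sigma'\).

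As \(u\), \(\sigma\) and \(\sigma'\) are arbitrary, \(f\) does not depend on \(\theta_{i}\) on the set \(\{S(\theta_{i})>0\}\). By invariance under the reflection of the \(i\)th line, it does not depend on \(\theta_{i}\) at all. This holds for every \(i\), so \(f\) is constant by Kolmogorov's zero--one law.\qed

\smallskip

By the main theorem, \(t_{c}=1\) in this example.

\subsection{Proof of Theorem~\ref{thm:sharp}(2)}

We use the classical gauge action behind the energy representation of Albeverio and H{\o}egh-Krohn \cite{AH}. Let \(G\) be the group of absolutely continuous paths \(g:[0,1]\to\mathrm{SU}(2)\) with \(g(0)=1\) and square integrable derivative \(\dot g\). Put
\[H\coloneqq L^{2}([0,1],\mathfrak{su}(2)),\qquad\pi(g)\eta\coloneqq g\eta g^{-1},\qquad c(g)\coloneqq\dot gg^{-1}.\]
Fix \(t>0\), and consider the Gaussian action with cocycle \(tc\).

\smallskip

Given \(\eta\neq0\) in \(H\), there are paths \(g_{n}\), equal to \(1\) outside pairwise disjoint intervals, with \(\pi(g_{n})\eta\neq\eta\). The vectors \(\pi(g_{n})\eta-\eta\) are nonzero and orthogonal. So \(\pi\) has no nonzero finite dimensional subrepresentation.

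\smallskip

Let \(f\) be bounded and invariant. Then the function
\[\eta\mapsto\int f(\xi+\eta)\,d\gamma(\xi)=\int f(\xi)\,e^{\langle\xi,\eta\rangle-\|\eta\|^{2}/2}\,d\gamma(\xi)\]
is invariant under the affine action on \(H\). That action is transitive, because \(t\dot g=\eta g\) has a solution in \(G\) for each \(\eta\in H\). So this function is constant. The exponentials are total in \(L^{2}(\gamma)\), hence \(f\) is constant and the action is ergodic.

\smallskip

Finally, realize \(\Hh\) as the space of an \(\mathfrak{su}(2)\)-valued Brownian motion \(B\), on which \(g\) acts by \(dB\mapsto g\,dB\,g^{-1}+t\dot gg^{-1}ds\). Let \(b\) solve the Stratonovich equation \(db=t^{-1}(\circ\,dB)\,b\) with \(b(0)=1\). By the product rule, \(gb\) solves the same equation driven by the transformed process. Thus the endpoint \(b(1)\) is mapped to \(g(1)b(1)\). The action \(w\mapsto g(1)w\) on \(W=\mathrm{SU}(2)\) preserves Haar measure and is ergodic. The function \(w^{-1}b(1)\) on \(W\times\Hh\) is invariant and nonconstant, so the Gaussian action is not weakly mixing.\qed

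\appendix

\section{The filling procedure}\label{app:fill}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
List the elements of \(G\) as \(s_{1},s_{2},\dotsc\), with repetitions if \(G\) is finite. Let \(T_{n}h(z)\coloneqq h(s_{n}z)\,\omega(s_{n},z)\). The operator \(T_{n}\) is invertible, commutes with taking positive parts, and preserves integrals over invariant sets. Starting from \(f_{0}=f\) and \(h_{0}=h\), define \(f_{n}\) and \(h_{n}\) by
\[f_{n}\coloneqq(f_{n-1}-T_{n}h_{n-1})^{+},\qquad T_{n}h_{n}\coloneqq(f_{n-1}-T_{n}h_{n-1})^{-}.\]
Both sequences are nonnegative and decreasing. Let \(f_{\infty}\) and \(h_{\infty}\) be their limits, and put \(R(f,h)\coloneqq f_{\infty}\).

\smallskip

(1) The cocycle identity gives \((T_{n}h)_{z}(g)=h_{z}(s_{n}g)\). So the map \(f\mapsto f_{z}\) carries the recursion on \(\Omega\) to the recursion on \(G\). Homogeneity is clear.

\smallskip

(2) For real numbers \(u\) and \(\tilde u\) we have \((u^{+}-\tilde u^{+})^{+}+(\tilde u^{-}-u^{-})^{+}=(u-\tilde u)^{+}\). Apply this to \(u=f_{n-1}-T_{n}h_{n-1}\) and \(\tilde u=\tilde f_{n-1}-T_{n}\tilde h_{n-1}\). We obtain
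\[(f_{n}-\tilde f_{n})^{+}+T_{n}(\tilde h_{n}-h_{n})^{+}\leq(f_{n-1}-\tilde f_{n-1})^{+}+T_{n}(\tilde h_{n-1}-h_{n-1})^{+}.\]
Hence \(\int_{Z}(f_{n}-\tilde f_{n})^{+}dm+\int_{Z}(\tilde h_{n}-h_{n})^{+}dm\) is nonincreasing in \(n\). Fatou's lemma gives the claim.

\smallskip

(3) Since \(f_{n-1}-f_{n}=T_{n}(h_{n-1}-h_{n})\), the function \(\E[f_{n}-h_{n}\mid\I]\) does not depend on \(n\). By dominated convergence,
\[\E[f_{\infty}\mid\I]-\E[h_{\infty}\mid\I]=\E[f-h\mid\I].\]
By construction \(f_{n}(z)h_{n}(s_{n}z)=0\), and therefore \(f_{\infty}(z)h_{\infty}(gz)=0\) for all \(g\in G\). So on each orbit, one of \(f_{\infty}\) and \(h_{\infty}\) vanishes identically. At almost every point, one of the two conditional expectations on the left is thus zero. It follows that \(\E[f_{\infty}\mid\I]\) is the positive part of the right side.
\end{proof}

\end{document}
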